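\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\br}{\bar\rho}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title{A short proof of uniform in time propagation of chaos\\ for the 2D vortex model and other singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Guillin, Le Bris and Monmarch\'e on uniform in time propagation of chaos for divergence free $W^{-1,\infty}$ kernels on the torus. We show that the tensorized limit law solves the equation of the particle system up to an additional drift, which is an average of \emph{bounded} centered terms. Hoeffding's lemma then replaces the large deviation theorems of Jabin and Wang, and one gradient bound replaces the higher order estimates on the limit equation.
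\end{abstract}

\section{Introduction}

\subsection{Framework}

This article concerns the long time comparison between a singular mean field particle system and its non-linear limit. Let $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, and let $K:\T^d\to\R^d$ be an interaction kernel. The particles are driven by independent Brownian motions $B^1,\dots,B^N$ according to
\begin{equation}\label{sde}
dX^i_t=\sqrt2\,dB^i_t+b_i(X^1_t,\dots,X^N_t)\,dt,\qquad b_i(\mathbf x)=\frac1N\sum_{j\ne i}K(x_i-x_j).
\end{equation}
Omitting the term $j=i$ is the usual convention $K(0)=0$; Remark~\ref{rem:diag} covers any other value. As in \cite{GLBM25}, we work only with the forward equation of \eqref{sde}. Writing $b=(b_1,\dots,b_N)$, it reads
\begin{equation}\label{liouville}
\partial_t\rho_N=\Delta\rho_N-\nabla\cdot(b\,\rho_N)\qquad\text{on }\R_+\times\T^{dN}.
\end{equation}
Propagation of chaos means that $\rho_N(t)$ stays close to $\br_N(t):=\br_t^{\otimes N}$, where $\br$ solves the McKean--Vlasov equation
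\begin{equation}\label{limit}
\partial_t\br_t=\Delta\br_t-\nabla\cdot(u_t\,\br_t),\qquad u_t=K*\br_t .
\end{equation}
The leading example is the periodic version of the Biot--Savart kernel $x^\perp/(2\pi|x|^2)$, for which \eqref{limit} is the 2D Navier--Stokes equation in vorticity form.

For Lipschitz kernels the theory is classical \cite{Szn91}. For the vortex model, convergence without a rate is proved in \cite{FHM14}. Jabin and Wang \cite{JW18} obtained a rate on bounded time intervals by the relative entropy method, and Guillin, Le Bris and Monmarch\'e \cite{GLBM25} made it uniform in time. Later work includes decay estimates for the limit equation and Riesz flows \cite{CRS23}, the whole space \cite{MRW24}, and sharp rates for the marginals when the interaction is weak \cite{Wan24}.

The proof in \cite{GLBM25} follows \cite{JW18}: one writes $K=\nabla\cdot V$ with $V$ bounded, and integrates $K(x_i-x_j)\cdot\nabla\br_t(x_i)$ by parts in $x_i$. This creates a signed double sum involving $\nabla^2\br_t$. To control it one needs an exponential moment bound for degenerate double sums \cite[Theorem~4]{JW18}, and long time bounds on $\|\nabla^2\br_t\|_{L^\infty}$, which \cite{GLBM25} derives from an induction over Sobolev norms. The combinatorial proof of the exponential bound has since been shortened, with martingale inequalities in \cite{LLN20} and with generating functions by Guo, Liang and Wang (see the account in \cite{Che26}). The bound itself is still used in the treatments of singular kernels in \cite{MRW24,Wan24}.

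Our proof needs neither that bound nor any estimate on $\nabla^2\br_t$. We write the \emph{whole} error as a divergence in the \emph{other} variable $x_j$ (Lemma~\ref{lem:corrector}). As a result $\br_N$ solves \eqref{liouville} with an additional drift which, for each particle, is an average of bounded terms that are conditionally independent and centered under $\br_N$. From there the argument is the standard one for bounded interactions. The additional drift is controlled by $\|\nabla\br_t\|_{L^\infty}$, and the maximum principle shows that this quantity decays exponentially. Only textbook results are quoted, and each is stated where it is used.

Several ingredients come from earlier work. The entropy computation goes back to \cite{Yau91,JW18}. The use of a logarithmic Sobolev inequality for $\br_t$ and the regularization of $K$ are taken from \cite{GLBM25}, the former being inspired by \cite{Mal01}. The closest precedents we know for our main step are the following two. For exclusion processes, Jara and Menezes \cite{JM18} bound a quadratic entropy production by the dissipation, using a discrete divergence, an integration by parts and sub-Gaussian estimates. S.~Wang \cite{Wan24} controls the outer terms of the BBGKY hierarchy by the Fisher information of the added particle, when $\|V\|_{L^\infty}<1$. Our gradient bound is an instance of the classical doubling of variables, the analytic form of reflection coupling \cite{AC09,PP13}.

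The result is stated below. Section~\ref{sec:prelim} collects what we need about $\br$, and Section~\ref{sec:proof} contains the entropy estimate.

\subsection{Main results}

For $\lambda>1$, let $\mathcal C^\infty_\lambda(\T^d)$ be the set of smooth functions with values in $[1/\lambda,\lambda]$. We keep the hypotheses of \cite{GLBM25}.

\begin{assumption}\label{as:rho}
The probability density $\br_0$ belongs to $\mathcal C^\infty_\lambda(\T^d)$ for some $\lambda>1$.
\end{assumption}

\begin{assumption}\label{as:K}
The kernel $K$ belongs to $L^1(\T^d)$ and, in the sense of distributions, $\nabla\cdot K=0$ and $K_\alpha=\sum_\beta\partial_\beta V_{\alpha\beta}$ for some matrix field $V\in L^\infty(\T^d)$.
\end{assumption}

Matrices are measured in operator norm. The periodic Biot--Savart kernel satisfies Assumption~\ref{as:K}, see \cite[Section~1.2]{GLBM25}.

A \emph{weak solution} of $\partial_t\rho=\Delta\rho-\nabla\cdot(a\rho)$ is a bounded function $\rho$ such that, for every smooth $\varphi$ on the torus and every $t\ge0$,
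\begin{equation}\label{weak}
\int\varphi\,\rho(t)=\int\varphi\,\rho(0)+\int_0^t\!\!\int(\Delta\varphi+a\cdot\nabla\varphi)\,\rho(s)\,ds .
\end{equation}
By Lemma~\ref{lem:wp} below, \eqref{limit} has exactly one weak solution $\br$.

\begin{definition}
For probability densities $\nu$ and $\mu>0$ on $\T^{dN}$, the rescaled relative entropy and Fisher information are
\[
\cH_N(\nu,\mu)=\frac1N\int\nu\log\frac\nu\mu,\qquad \cI_N(\nu,\mu)=\frac1N\int\nu\Big|\nabla\log\frac\nu\mu\Big|^2 .
\]
We abbreviate $\cH_N(t)=\cH_N(\rho_N(t),\br_N(t))$, and similarly $\cI_N(t)$.
\end{definition}

Throughout, $C$, $c$ and $\gamma$ denote positive constants depending only on $d$, $\lambda$ and upper bounds for $\|\nabla\br_0\|_{L^\infty}$, $\|K\|_{L^1}$ and $\|V\|_{L^\infty}$. The value of $C$ may change from line to line.

\begin{theorem}\label{thm}
Let Assumptions~\ref{as:rho} and~\ref{as:K} hold. There are constants $C,\gamma>0$ such that, for every $N\ge1$ and every smooth positive probability density $\rho_N(0)$ on $\T^{dN}$, equation \eqref{liouville} has a weak solution satisfying
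\begin{equation}\label{main}
\cH_N(t)\le Ce^{-\gamma t}\Big(\cH_N(0)+\frac1N\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

In particular $\cH_N(t)\le C_1e^{-C_2t}\cH_N(0)+C_3/N$ with $C_1=C_3=C$ and $C_2=\gamma$, which is \cite[Theorem~1]{GLBM25}. The proof does not use exchangeability. The decay in time of the term $1/N$ comes at no cost; bounds with such a decay already appear in \cite{Wan24} for weak interactions.

\subsection{Strong propagation of chaos}

Let $\rho_N^k$ be the marginal of $\rho_N$ in the first $k$ particles. As usual, the entropy bound gives convergence in total variation.

\begin{corollary}\label{cor}
If $\rho_N(0)=\br_0^{\otimes N}$, the solution constructed in Theorem~\ref{thm} satisfies, for $1\le k\le N$ and $t\ge0$,
\[
\|\rho_N^k(t)-\br_t^{\otimes k}\|_{L^1}\le Ce^{-\gamma t/2}\lfloor N/k\rfloor^{-1/2}.
\]
\end{corollary}

\section{Preliminary work}\label{sec:prelim}

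\subsection{The non-linear PDE}\label{sec:pde}

We recall the classical theory for smooth coefficients. If $a$ is a smooth divergence free field on a torus, the equation $\partial_t\rho=\Delta\rho-a\cdot\nabla\rho$ with smooth initial datum has a unique smooth solution. This solution conserves mass and stays between the minimum and the maximum of its initial datum \cite[Chapter~7]{Eva10}. When $K$ is smooth and divergence free, this applies to \eqref{liouville}. It also applies to \eqref{limit}: McKean's fixed point argument for Lipschitz kernels \cite[Theorem~I.1.1]{Szn91} provides a solution, whose velocity $K*\br$ is smooth because $K$ is.

Let $\zeta_\eps\ge0$ be a smooth approximation of the identity, and set $K^\eps=K*\zeta_\eps$ and $V^\eps=V*\zeta_\eps$. These smooth fields satisfy Assumption~\ref{as:K}, and
\begin{equation}\label{moll}
\|K^\eps\|_{L^1}\le\|K\|_{L^1},\qquad\|V^\eps\|_{L^\infty}\le\|V\|_{L^\infty},\qquad\|K^\eps-K\|_{L^1}\to0 .
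\end{equation}
Let $\br^\eps$ solve \eqref{limit} with kernel $K^\eps$ and initial datum $\br_0$, so that $\br^\eps_t\in\mathcal C^\infty_\lambda(\T^d)$ for all $t$.

\begin{lemma}\label{lem:wp}
Equation \eqref{limit} has a unique weak solution $\br$ with initial datum $\br_0$. It takes values in $[1/\lambda,\lambda]$, and $\br^\eps_t\to\br_t$ in $L^2$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $\rho,\tilde\rho$ be weak solutions for kernels $K,\tilde K\in L^1$, with the same initial datum and both bounded by $L$. Set $w=\rho-\tilde\rho$ and $J=(K*\rho)\rho-(\tilde K*\tilde\rho)\tilde\rho$. Young's convolution inequality gives
\begin{equation}\label{flux}
\|J\|_{L^2}\le2L\|K\|_{L^1}\|w\|_{L^2}+L^2\|K-\tilde K\|_{L^1}.
\end{equation}
By \eqref{weak}, the Fourier coefficients satisfy $\hat w_k'=-4\pi^2|k|^2\hat w_k-2\pi ik\cdot\hat J_k$, so $(|\hat w_k|^2)'\le\frac12|\hat J_k|^2$. Integrating in time, summing over $k$ and applying Gr\"onwall's lemma, we get
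\[
\|w_t\|_{L^2}^2\le tL^4e^{4L^2\|K\|_{L^1}^2t}\,\|K-\tilde K\|_{L^1}^2 .
\]
This proves uniqueness. It also shows that $(\br^\eps)$ is Cauchy in $\mathcal C([0,T];L^2)$ for every $T$. The fluxes converge by \eqref{flux}, so the limit is a weak solution.
\end{proof}

From here until the end of Section~\ref{sec:smooth}, \textbf{we assume that $K$ and $V$ are smooth}. Then $\br$ and $\rho_N$ are smooth and positive, and $\br_t\in\mathcal C^\infty_\lambda(\T^d)$. In view of \eqref{moll}, all the constants will be uniform along the regularization.

\subsection{Gradient estimate}

The following lemma is the only estimate on derivatives of $\br$ that we need.

\begin{lemma}\label{lem:grad}
Set $M=1+\lambda\|K\|_{L^1}$, $D=\sqrt d/2$ and $c=M^2e^{-MD}$. For all $t\ge0$,
\[
\|\nabla\br_t\|_{L^\infty}\le e^{MD}e^{-ct}\|\nabla\br_0\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
We have $\partial_t\br=\Delta\br-u\cdot\nabla\br$ with $|u|\le M$. The increasing function $\omega(r)=(1-e^{-Mr})/M$ satisfies, for $0\le r\le D$,
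\begin{equation}\label{omega}
e^{-MD}r\le\omega(r)\le r,\qquad 4\omega''+2M\omega'+c\,\omega\le-2Me^{-MD}+c/M<0 .
\end{equation}
Fix $A>e^{MD}\|\nabla\br_0\|_{L^\infty}$ and let $h(t)=Ae^{-ct}$. Viewing $\br_t$ as a periodic function on $\R^d$, it suffices to show that
\[
Z(t,x,y):=\br_t(x)-\br_t(y)-h(t)\,\omega(|x-y|)\le0 .
\]
By periodicity, $Z$ attains its maximum over $[0,T]\times\R^{2d}$ at a point $(t,x,y)$ with $r:=|x-y|\le D$. Suppose that this maximum is positive. Then $r>0$, and $t>0$ by the choice of $A$.

Let $v=(x-y)/r$. The first order conditions give $\nabla\br_t(x)=\nabla\br_t(y)=h\omega'(r)v$. The second derivative of $Z$ is nonpositive in the direction $(v,-v)$, and in the directions $(v',v')$ with $v'$ in an orthonormal basis of $v^\perp$. Adding these $d$ inequalities gives $\Delta\br_t(x)-\Delta\br_t(y)\le4h\omega''(r)$. Hence
\[
0\le\partial_tZ\le h\,\big(4\omega''+2M\omega'+c\,\omega\big)(r),
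\]
which contradicts \eqref{omega}.
\end{proof}

\subsection{Logarithmic Sobolev inequality}

A probability measure $\mu$ satisfies a logarithmic Sobolev inequality with constant $\sigma$ if $\int f\log f\,d\mu\le\sigma\int|\nabla f|^2f^{-1}d\mu$ for all smooth $f>0$ with $\int f\,d\mu=1$. We use three standard facts \cite[Propositions~5.7.5, 5.2.7 and 5.1.6]{BGL14}. Lebesgue measure on $\R/\mathbb Z$ has constant $1/(8\pi^2)$. The constant is preserved under tensor powers. Multiplying $\mu$ by a density with values in $[1/\lambda,\lambda]$ multiplies the constant by at most $\lambda^2$. Thus $\br_t$, and then $\br_N(t)$, has constant $\lambda^2/(8\pi^2)$, so that
\begin{equation}\label{lsi}
\cH_N(t)\le\frac{\lambda^2}{8\pi^2}\,\cI_N(t).
\end{equation}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Time evolution of the relative entropy}

In this subsection we fix a time $t$, drop it from the notation, and write $g=\|\nabla\br\|_{L^\infty}$. Since $u=V*\nabla\br$,
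\begin{equation}\label{u}
\|u\|_{L^\infty}\le\|V\|_{L^\infty}\,g .
\end{equation}
The error made by one pair of particles is
\[
F(x,y)=\nabla\br(x)\cdot\big(K(x-y)-u(x)\big)\,\br(y).
\]
We have $\int F(x,y)\,dy=0$ by the definition of $u$, and $\int F(x,y)\,dx=0$ because $K$ and $u$ are divergence free. The first cancellation will let us write $F$ as the divergence in $y$ of a bounded field, and the second will let us center this field in $x$.

\begin{lemma}\label{lem:corrector}
There is a smooth map $\psi:\T^d\times\T^d\to\R^d$ such that
\[
F(x,y)=\nabla_y\cdot\big(\br(x)\br(y)\psi(x,y)\big),\qquad\int\psi(x,y)\br(x)\,dx=0,\qquad\|\psi\|_{L^\infty}\le C(g+g^2).
\]
\end{lemma}

\begin{proof}
Since $K=\nabla\cdot V$, the product rule gives $F=\nabla_y\cdot\Psi_1+R$, where
\[
\Psi_1(x,y)=-\br(y)\,V(x-y)^{\top}\nabla\br(x),\qquad R(x,y)=\nabla\br(x)\cdot\big(V(x-y)\nabla\br(y)-u(x)\br(y)\big).
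\]
Clearly $|\Psi_1|\le Cg$, and $|R|\le Cg^2$ by \eqref{u}. Moreover $\int R\,dy=\int F\,dy=0$. With $Q=[-\frac12,\frac12]^d$, define the periodic field
\[
\Psi_2(x,y)=\int_Q\int_0^1z\,R(x,y-sz)\,ds\,dz .
\]
Then $|\Psi_2|\le Cg^2$ and
\[
\nabla_y\cdot\Psi_2(x,y)=\int_Q\big(R(x,y)-R(x,y-z)\big)\,dz=R(x,y).
\]
So $\Psi=\Psi_1+\Psi_2$ satisfies $\nabla_y\cdot\Psi=F$. Its average $\bar\Psi(y)=\int\Psi(x,y)\,dx$ has divergence $\int F\,dx=0$. Therefore
\[
\psi(x,y)=\frac{\Psi(x,y)-\bar\Psi(y)}{\br(x)\br(y)}
\]
has the three required properties.
\end{proof}

Define the vector field $S=(S_1,\dots,S_N)$ on $\T^{dN}$ by
\begin{equation}\label{S}
S_j(\mathbf x)=\frac1N\sum_{i\ne j}\psi(x_i,x_j)-\frac1N\,u(x_j).
\end{equation}

\begin{lemma}\label{lem:dissipation}
The tensorized law solves
\begin{equation}\label{tensor}
\partial_t\br_N=\Delta\br_N-\nabla\cdot\big((b-S)\,\br_N\big),
\end{equation}
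and consequently
\begin{equation}\label{dissip}
\frac d{dt}\cH_N\le-\frac12\,\cI_N+\frac1{2N}\sum_{j=1}^N\int\rho_N|S_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Using \eqref{limit} in each variable, and the fact that $b$ and $u$ are divergence free,
\begin{align*}
\partial_t\br_N-\Delta\br_N+\nabla\cdot(b\,\br_N)&=\sum_i\big(b_i-u(x_i)\big)\cdot\nabla_{x_i}\br_N\\
&=\frac1N\sum_j\sum_{i\ne j}F(x_i,x_j)\prod_{k\ne i,j}\br(x_k)-\frac1N\sum_j\nabla_{x_j}\cdot\big(u(x_j)\br_N\big).
\end{align*}
By Lemma~\ref{lem:corrector}, the right-hand side equals $\sum_j\nabla_{x_j}\cdot(S_j\br_N)$. This is \eqref{tensor}.

Now let $f=\rho_N/\br_N$. We use conservation of mass, equations \eqref{liouville} and \eqref{tensor}, an integration by parts, and the identity $\br_N\nabla f=\rho_N\nabla\log f$, to get
\begin{align*}
N\frac d{dt}\cH_N&=\int\log f\;\partial_t\rho_N-\int f\,\partial_t\br_N\\
&=\int\rho_N\nabla\log f\cdot(b-\nabla\log\rho_N)-\int\rho_N\nabla\log f\cdot(b-S-\nabla\log\br_N)\\
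&=-\int\rho_N|\nabla\log f|^2+\int\rho_N\,S\cdot\nabla\log f .
\end{align*}
Since $S\cdot\nabla\log f\le\frac12|\nabla\log f|^2+\frac12|S|^2$, we obtain \eqref{dissip}.
\end{proof}

\subsection{Change of measure and law of large numbers}

We recall the variational formula for the relative entropy \cite[Lemma~1.4.3]{DE97}:
\begin{equation}\label{var}
N\cH_N(\nu,\mu)=\sup_{\Phi\text{ bounded}}\Big\{\int\Phi\,\nu-\log\int e^{\Phi}\mu\Big\}.
\end{equation}
Combined with Hoeffding's lemma, it gives the following standard estimate, whose proof we include.

\begin{lemma}\label{lem:lln}
Let $\psi:\T^d\times\T^d\to\R^d$ satisfy $|\psi|\le m$ for some $m>0$, and $\int\psi(x,y)\br(x)\,dx=0$ for all $y$. Then, for every $j$,
\[
\int\rho_N\Big|\frac1N\sum_{i\ne j}\psi(x_i,x_j)\Big|^2\le4d\,m^2\Big(\cH_N+\frac1N\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be one of the $d$ coordinates of $\sum_{i\ne j}\psi(x_i,x_j)$. Under $\br_N$ and conditionally on $x_j$, it is a sum of $N-1$ independent centered variables with values in $[-m,m]$. By convexity, the Laplace transform of each is at most $\cosh(sm)\le e^{s^2m^2/2}$. Hence $\int e^{s\xi}\br_N\le e^{Ns^2m^2/2}$ for all $s\in\R$. Take $s=G/(m\sqrt{2N})$, where $G$ is a standard Gaussian variable, and average over $G$:
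\[
\int\exp\Big(\frac{\xi^2}{4Nm^2}\Big)\br_N\le\E\,e^{G^2/4}=\sqrt2 .
\]
Formula \eqref{var} with $\Phi=\xi^2/(4Nm^2)$ now gives $\int\rho_N\,\xi^2\le4Nm^2(N\cH_N+1)$. It remains to divide by $N^2$ and sum over the coordinates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm} for a smooth kernel}\label{sec:smooth}

By Lemma~\ref{lem:grad}, Lemma~\ref{lem:corrector} and \eqref{u}, both $\psi$ and $u$ are bounded by $Ce^{-ct}$ at time $t$. So Lemma~\ref{lem:lln} and \eqref{S} give $\int\rho_N|S_j|^2\le Ce^{-2ct}(\cH_N+1/N)$ for every $j$. Inserting this and \eqref{lsi} in \eqref{dissip},
\begin{equation}\label{ode}
\frac d{dt}\cH_N\le-\frac{4\pi^2}{\lambda^2}\cH_N+Ce^{-2ct}\Big(\cH_N+\frac1N\Big).
\end{equation}
Let $\gamma=\min(c,4\pi^2/\lambda^2)$ and $Y(t)=e^{\gamma t}\cH_N(t)+1/N$. Then $Y'\le Ce^{-ct}Y$, hence $Y(t)\le e^{C/c}Y(0)$. This proves \eqref{main}.\qed

\subsection{Removing the regularization}\label{sec:general}

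Let now $K$ be any kernel satisfying Assumption~\ref{as:K}, and fix $N$. Let $b^\eps$ be the drift built from $K^\eps$, and let $\rho_N^\eps$ be the corresponding smooth solution of \eqref{liouville} with initial datum $\rho_N(0)$. By Section~\ref{sec:smooth} and \eqref{moll},
\begin{equation}\label{epsbound}
\cH_N\big(\rho_N^\eps(t),(\br_t^\eps)^{\otimes N}\big)\le Ce^{-\gamma t}\Big(\cH_N(0)+\frac1N\Big),
\end{equation}
where $C$ and $\gamma$ do not depend on $\eps$.

We have $0\le\rho_N^\eps\le\max\rho_N(0)$, and $b^\eps\to b$ in $L^1(\T^{dN})$. By \eqref{weak}, each Fourier coefficient of $\rho_N^\eps$ is therefore Lipschitz in time, uniformly in $\eps$. The Arzel\`a--Ascoli theorem and a diagonal extraction give a sequence $\eps\to0$ along which, for \emph{every} $t\ge0$, $\rho_N^\eps(t)$ converges weakly-$*$ in $L^\infty$ to a probability density $\rho_N(t)$. Since $\Delta\varphi+b^\eps\cdot\nabla\varphi$ converges strongly in $L^1$, we may pass to the limit in \eqref{weak}. Thus $\rho_N$ is a weak solution of \eqref{liouville}.

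Finally, $(\br_t^\eps)^{\otimes N}\to\br_N(t)$ in $L^2$ by Lemma~\ref{lem:wp}. For each bounded $\Phi$, the expression in braces in \eqref{var} thus converges along the sequence. Hence $\cH_N(t)$ is at most the lower limit of the left-hand side of \eqref{epsbound}, and Theorem~\ref{thm} is proved.\qed

\begin{remark}\label{rem:diag}
Suppose that the term $j=i$ is kept in \eqref{sde}, with a value $K(0)=\kappa\in\R^d$, and keep this value in $b^\eps$. The only change is that $u(x_j)$ becomes $u(x_j)-\kappa$ in \eqref{S}. This adds $C|\kappa|^2/N^2$ to the right-hand side of \eqref{ode}, and therefore to that of \eqref{main}. So the bound $\cH_N(t)\le C_1e^{-C_2t}\cH_N(0)+C_3/N$ holds under every convention for $K(0)$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor}}

By uniqueness each $\rho_N^\eps(t)$ is exchangeable, and hence so is $\rho_N(t)$. Relative entropy with respect to a product measure dominates the sum of the relative entropies of disjoint blocks of variables. Therefore
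\[
\lfloor N/k\rfloor\int\rho_N^k(t)\log\frac{\rho_N^k(t)}{\br_t^{\otimes k}}\le N\cH_N(t)\le Ce^{-\gamma t}.
\]
Pinsker's inequality $\|\nu-\mu\|_{L^1}^2\le2\int\nu\log(\nu/\mu)$ concludes the proof.\qed

\begin{thebibliography}{GLBM25}

\bibitem[AC09]{AC09} B.~Andrews and J.~Clutterbuck. Time-interior gradient estimates for quasilinear parabolic equations. \emph{Indiana Univ. Math. J.} 58 (2009), 351--380.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[Che26]{Che26} R.~Cheng. Propagation of chaos and Gaussian fluctuations for mean-field coupled maps. arXiv:2608.25772.

\bibitem[CRS23]{CRS23} A.~Chodron de Courcel, M.~Rosenzweig and S.~Serfaty. Sharp uniform-in-time mean-field convergence for singular periodic Riesz flows. arXiv:2304.05315.

\bibitem[DE97]{DE97} P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

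\bibitem[Eva10]{Eva10} L.~C.~Evans. \emph{Partial Differential Equations}, second edition. American Mathematical Society, 2010.

\bibitem[FHM14]{FHM14} N.~Fournier, M.~Hauray and S.~Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.

\bibitem[GLBM25]{GLBM25} A.~Guillin, P.~Le Bris and P.~Monmarch\'e. Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems. \emph{J. Eur. Math. Soc.} 27 (2025), 2359--2386. Statement numbers refer to the arXiv version.

\bibitem[JM18]{JM18} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem[JW18]{JW18} P.-E.~Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018), 523--591.

\bibitem[LLN20]{LLN20} T.~S.~Lim, Y.~Lu and J.~Nolen. Quantitative propagation of chaos in a bimolecular chemical reaction-diffusion model. \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1906.01051.

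\bibitem[Mal01]{Mal01} F.~Malrieu. Logarithmic Sobolev inequalities for some nonlinear PDE's. \emph{Stochastic Process. Appl.} 95 (2001), 109--132.

\bibitem[MRW24]{MRW24} P.~Monmarch\'e, Z.~Ren and S.~Wang. Time-uniform log-Sobolev inequalities and applications to propagation of chaos. arXiv:2401.07966.

\bibitem[PP13]{PP13} A.~Porretta and E.~Priola. Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. \emph{J. Math. Pures Appl.} 100 (2013); arXiv:1111.1748.

\bibitem[Szn91]{Szn91} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem[Wan24]{Wan24} S.~Wang. Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels. arXiv:2403.13161.

\bibitem[Yau91]{Yau91} H.-T.~Yau. Relative entropy and hydrodynamics of Ginzburg--Landau models. \emph{Lett. Math. Phys.} 22 (1991), 63--80.

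\end{thebibliography}

\end{document}
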